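\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}

\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sgn}{sgn}

\title{Hilbert geometry of polytopes via sign vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Bernig's theorem that the map
$\sum_i \log f_i\, df_i$ is a bilipschitz diffeomorphism from the Hilbert
geometry of a polytope $\{f_1\geq 0,\ldots,f_m\geq 0\}$ onto a normed space.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in a real vector space $V$ of finite dimension
$n\geq 1$. For distinct points $x,y\in\inte K$, the point $x+t(y-x)$ lies in
$K$ exactly when $t$ lies in some interval $[t_1,t_2]$ with $t_1<0$ and
$t_2>1$. The Hilbert distance of $x$ and $y$ is half the logarithm of the
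cross ratio of the four points with parameters $t_1,0,1,t_2$, that is,
\begin{equation}\label{eq_def}
 d(x,y):=\frac12\log\frac{1-1/t_1}{1-1/t_2}.
\end{equation}
Together with $d(x,x):=0$, this defines a Finsler metric on $\inte K$.

One may ask how close this metric can be to a norm. It is isometric to a
normed space precisely when $K$ is a simplex
\cite{delaharpe,foertsch_karlsson}, and by a theorem of Colbois and Verovic
\cite{colbois_verovic} it can be quasi-isometric to one only when $K$ is a
polytope. Conversely, the Hilbert geometry of a polytope is bilipschitz to a
normed space. This is due to Colbois, Vernicos and Verovic \cite{cvv} in the
plane, and to Bernig \cite{bernig} and Vernicos \cite{vernicos},
independently, in all dimensions.

We know of no other proof in arbitrary dimension than these two (see the
survey \cite{vernicos_survey}). Both analyse the Finsler norm near the faces.
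Bernig bounds the differential of an explicit map from below, passing through
simple polytopes and polyhedral cones, with one induction on the dimension of
the polytope and another on the dimension of the face. Vernicos proves a
comparison theorem on the cells of the barycentric subdivision and glues a
different map together cell by cell.

Here we prove Bernig's statement, for his map, by comparing two points
directly. Faces, inductions and the Finsler norm play no role.

\begin{Theorem}\label{thm_main}
Let $f_1,\ldots,f_m$ be affine functions on $V$, none identically zero, such
that
\[
 P:=\{x\in V: f_i(x)\geq 0 \text{ for all } i\}
\]
is compact with non-empty interior. Let $d$ be the Hilbert metric of $P$ and
let $\|\cdot\|$ be any norm on $V^*$. Then
\[
 \Phi:\inte P\to V^*,\qquad \Phi(x):=\sum_{i=1}^m\log f_i(x)\,df_i,
\]
is a diffeomorphism onto $V^*$, and there are constants $L,M>0$ such that
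\[
 \frac{2}{M}\,d(x,y)\leq\|\Phi(y)-\Phi(x)\|\leq 2L\,d(x,y),
 \qquad x,y\in\inte P.
\]
These constants depend only on the norm and on the linear parts
$df_1,\ldots,df_m$.
\end{Theorem}

The last sentence is a small addition to \cite{bernig}: the same constants
work when the facets are translated, even if the combinatorial type of $P$
changes.

The difficulty lies in the lower bound. To show that $\Phi$ is injective,
Bernig evaluates $\Phi(y)-\Phi(x)$ on $y-x$ and obtains a sum of non-negative
terms. The terms stay non-negative if $y-x$ is replaced by any vector on which
the forms $df_i$ take the same signs. Hence a fixed finite set of test vectors
serves all pairs $x,y$, and this makes the estimate uniform.

The linear algebra behind this step is known in optimization. For a matrix $A$
of full column rank, $DA(A^TDA)^{-1}$ is bounded uniformly over all positive
diagonal matrices $D$. This goes back to Dikin (see \cite{vanderbei_lagarias}),
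Stewart \cite{stewart} and Todd \cite{todd}, and the idea of explaining it by
signs appears in \cite{stewart,oleary}. Lemma~\ref{lemma_signs} is a version
of this bound, which we prove from scratch. What seems to be new is its use on
the differences $\Phi(y)-\Phi(x)$. The bijectivity of $\Phi$ is a form of
Birch's theorem, which has also been studied through sign vectors \cite{mhr}.
The easy parts of our proof, namely the upper bound and the argument that the
image is open and closed, follow the same lines as in \cite{bernig}.

\section{Lipschitz continuity of $\Phi$}

We give $V$ the dual norm, so that $\xi(v)\leq\|\xi\|\,\|v\|$ for $\xi\in V^*$
and $v\in V$. The interior of $P$ is the set where all $f_i$ are positive.
Since $P$ contains no half-line,
\begin{equation}\label{eq_bounded}
 \min_i df_i(w)<0<\max_i df_i(w)\qquad\text{for all } w\in V\setminus\{0\}.
\end{equation}
For $x,y\in\inte P$ we write $u_i:=\log f_i(y)-\log f_i(x)$. Then
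\begin{equation}\label{eq_difference}
 \Phi(y)-\Phi(x)=\sum_{i=1}^m u_i\,df_i,
\end{equation}
and, because the logarithm is strictly increasing,
\begin{equation}\label{eq_signs}
 \sgn u_i=\sgn df_i(y-x)\in\{-1,0,1\}.
\end{equation}

The first lemma comes from Birkhoff's formula for the Hilbert metric
\cite{birkhoff}, whose proof we include.

\begin{Lemma}\label{lemma_distance}
For all $x,y\in\inte P$ we have $\max_i|u_i|\leq 2d(x,y)\leq\sum_i|u_i|$.
\end{Lemma}

\begin{proof}
We may assume $x\neq y$. By \eqref{eq_bounded} and \eqref{eq_signs},
$\alpha:=\max_i u_i$ is positive and $\beta:=\min_i u_i$ is negative. From
\[
 f_i\bigl(x+t(y-x)\bigr)=f_i(x)\bigl(1-t(1-e^{u_i})\bigr)
\]
we read off $1/t_1=1-e^{\alpha}$ and $1/t_2=1-e^{\beta}$. So \eqref{eq_def}
becomes $2d(x,y)=\alpha-\beta=|\alpha|+|\beta|$, which gives both
inequalities.
\end{proof}

\begin{Lemma}\label{lemma_upper}
With $L:=\sum_i\|df_i\|$, we have $\|\Phi(y)-\Phi(x)\|\leq 2L\,d(x,y)$ for all
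$x,y\in\inte P$.
\end{Lemma}

\begin{proof}
By \eqref{eq_difference}, the left hand side is at most $L\max_i|u_i|$. Now
apply Lemma~\ref{lemma_distance}.
\end{proof}

\section{Lipschitz continuity of $\Phi^{-1}$}

\begin{Lemma}\label{lemma_signs}
There is a constant $M>0$, depending only on the norm and on
$df_1,\ldots,df_m$, such that for all $x,y\in\inte P$
\[
 2d(x,y)\leq\sum_{i=1}^m|u_i|\leq M\,\|\Phi(y)-\Phi(x)\|.
\]
\end{Lemma}

\begin{proof}
The first inequality is part of Lemma~\ref{lemma_distance}. For the second,
call $(\sgn df_1(w),\ldots,\sgn df_m(w))$ the \emph{sign vector} of $w\in V$.
At most $3^m$ sign vectors occur. For each of them choose one vector $v\in V$
having it, and scale $v$ by a positive factor so that $|df_i(v)|\geq 1$
whenever $df_i(v)\neq 0$. Let $M$ be the largest norm of these finitely many
vectors.

Given $x$ and $y$, let $v$ be the chosen vector with the same sign vector as
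$y-x$. By \eqref{eq_signs}, $u_i$ and $df_i(v)$ have the same sign, so
$|u_i|\leq u_i\,df_i(v)$ for every $i$. Summing and using
\eqref{eq_difference}, we get
\[
 \sum_{i=1}^m|u_i|\leq\sum_{i=1}^m u_i\,df_i(v)
 =\bigl(\Phi(y)-\Phi(x)\bigr)(v)\leq M\,\|\Phi(y)-\Phi(x)\|.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop_onto}
$\Phi$ is a diffeomorphism onto $V^*$.
\end{Proposition}

\begin{proof}
The map $\Phi$ is smooth, and it is injective by Lemma~\ref{lemma_signs}. Its
differential at any $x\in\inte P$ is invertible, since \eqref{eq_bounded}
gives
\[
 \bigl(d\Phi_x(w)\bigr)(w)=\sum_{i=1}^m\frac{df_i(w)^2}{f_i(x)}>0
 \qquad\text{for } w\neq 0.
\]
By the inverse function theorem, $\Phi$ is a diffeomorphism onto an open
subset of $V^*$. As $V^*$ is connected, it remains to see that this subset is
closed.

Suppose that $\Phi(x_k)\to\xi$. Since $P$ is compact, we may assume that
$x_k\to x\in P$. Lemma~\ref{lemma_signs}, applied to the pairs $x_1,x_k$,
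shows that each sequence $(\log f_i(x_k))_k$ is bounded. Hence $f_i(x)>0$ for
all $i$, so $x\in\inte P$ and $\xi=\Phi(x)$.
\end{proof}

Lemmas~\ref{lemma_upper} and~\ref{lemma_signs} and
Proposition~\ref{prop_onto} together are Theorem~\ref{thm_main}.

\end{document}
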